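# Classifying the atoms of multivariate information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the information decomposition of Bertschinger, Rauh, Olbrich, Jost and Ay from two sources to any number of sources, and we determine which terms such an extension must have. The mutual information splits into finitely many non-negative terms, from which the shared, unique and synergistic information of any two groups of sources can be read off. The result rests on a complete description of the values that unique information can take. Up to closure, the only constraints are the triangle inequality and two elementary identities. Thus unique information, unlike entropy, obeys no hidden linear inequalities. We prove a corresponding theorem for the union information. The necessary terms are the extreme rays of a cone of quasi-metrics, and the atoms of Williams and Beer are the cuts among them.

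## 1 Introduction

Let $X$ be a random variable, the *target*, and let $Y_1,\dots,Y_n$ be further random variables, the *sources*, all with finite state spaces. We call their joint distribution $P$ a *system*. Several sources may carry the same information about $X$, one of them may know something that the others miss, and some information may appear only when sources are combined. For two sources $Y,Z$, Bertschinger et al. [1] separated these effects by defining the unique information as

$$\widetilde{UI}(X:Y\setminus Z)=\min_{Q\in\Delta_P}MI_Q(X:Y|Z), \tag{1}$$

where $\Delta_P$ consists of the distributions that agree with $P$ on $(X,Y)$ and on $(X,Z)$. The shared information $\widetilde{SI}$ and the synergistic information $\widetilde{CI}$ are obtained by subtracting (1) from $MI(X:Y)$ and from $MI(X:Y|Z)$, respectively. This splits $MI(X:(Y,Z))$ into four non-negative terms.

The paper [1] ends by asking what a decomposition for $n>2$ should look like, and how many terms it needs. The standard candidate is the partial information (PI) lattice of Williams and Beer [2]. Rauh et al. [3] proved that no non-negative decomposition on this lattice extends (1) to three sources, and they left open which terms should replace it. Later work found further obstructions to the lattice [4, 5], or defined multivariate measures that do not extend the four terms above in this sense [6, 7]; see [8] for a survey.

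Here we answer the question for every $n$. For a *group* $A\subseteq[n]=\{1,\dots,n\}$ write $Y_A=(Y_i)_{i\in A}$, with $Y_\emptyset$ constant. The *profile* of a system is the array

$$d_P(A,B)=\widetilde{UI}(X:Y_A\setminus Y_B),\qquad A,B\subseteq[n].$$

In (1), $Y_A$ and $Y_B$ are treated as two separate variables, even if the groups overlap. The profile contains all bivariate decompositions of the system:

$$\begin{aligned}MI(X:Y_A)&=d_P(A,\emptyset),\\ \widetilde{SI}(X:Y_A;Y_B)&=d_P(A,\emptyset)-d_P(A,B),\\ \widetilde{CI}(X:Y_A;Y_B)&=d_P(A\cup B,B)-d_P(A,B).\end{aligned}\tag{2}$$

Let $\mathcal C_n$ be the polyhedral cone of real arrays $d$ that satisfy

- **(C1)** $d(A,B)=0$ if $A\subseteq B$;
- **(C2)** $d(A,C)\le d(A,B)+d(B,C)$;
- **(C3)** $d(A,B)+d(B,\emptyset)=d(B,A)+d(A,\emptyset)$.

**Theorem 1.** *Every profile lies in $\mathcal C_n$, and every point in the relative interior of $\mathcal C_n$ is the profile of a system.*

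The first statement is known: (C3) is the consistency condition of [1], and the triangle inequality (C2) is due to Rauh et al. [9]. The converse is the new part. It implies that every linear inequality between the quantities (2) can be decided by linear programming. For entropies the situation is very different. With four variables there are inequalities beyond Shannon's [10], and no finite list of them is complete [11].

In Section 2 we define multivariate decompositions without presupposing a lattice, and we state the classification of their terms. Section 3 derives these results from a construction of random variables with prescribed union information. Section 4 compares the outcome with the PI lattice, Section 5 gives examples, and Section 6 lists what remains open. The construction is carried out in the appendix. It uses one deep external result, the theorem of Auinger, Bitterlich and Otto on finite $F$-inverse covers [12].

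## 2 Pure types of information

The bivariate decomposition has two features. Its terms add up to the quantities of interest, and each term can occur alone; for example, XOR has only synergy. The PI lattice is designed to have the same two features. We take them as the definition.

**Definition 2.** A *decomposition* for $n$ sources consists of a finite set of arrays $a$ with $a([n],\emptyset)=1$, called *types*, and of non-negative functions $\Pi_a$ of the system, such that

$$d_P=\sum_a\Pi_a(P)\,a\quad\text{for every system }P, \tag{$*$}$$

$$\text{every type is a limit of profiles of systems.} \tag{$**$}$$

Condition $(*)$ includes the identity $MI(X:Y_{[n]})=\sum_a\Pi_a(P)$. By (2), it also expresses the shared, unique and synergistic information of any two groups as sums of the $\Pi_a$ with fixed weights. The weight $a(A,B)$ says how much of one unit of type $a$ is known to $A$ and missed by $B$.

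Condition $(**)$ demands that each term describe a kind of information that can actually occur. Without it, the generators of any polyhedral cone containing the profiles would do. With it, even the existence of a decomposition is in question: by [11], its analogue for entropy vectors fails.

For $d\in\mathcal C_n$, conditions (C1) and (C2) give

$$0=d(\emptyset,B)\le d(A,B)\le d([n],\emptyset).$$

Hence the slice $d([n],\emptyset)=1$ of $\mathcal C_n$ is a polytope. We call its vertices *atoms* and denote the set of atoms by $\mathcal A_n$.

**Theorem 3.** *Let $n\ge1$.*

1. *There is a decomposition whose types are exactly the atoms. The functions $\Pi_a$ can be chosen to be continuous on every probability simplex, compatible with permutations of the sources, and additive over i.i.d. copies of a system.*
2. *For this decomposition and each atom $a$, there is a sequence of systems along which $\Pi_a\to1$ and all other terms tend to $0$.*
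3. *Every decomposition has all atoms among its types.*

Thus there is a unique smallest list of terms. For $n=2$ it consists of the four terms of [1]. In general, an element of $\mathcal C_n$ is a weighted quasi-metric on the groups, or equivalently a partial metric in the sense of Matthews [13]. Cones of such metrics are studied in [14].

## 3 Properties

### 3.1 The union information

For a finite non-empty family $\mathcal V$ of random variables let

$$I_\cup(X:\mathcal V)=\min_Q MI_Q(X:(V)_{V\in\mathcal V}),$$

where $Q$ runs over the *couplings* of $\mathcal V$, that is, the joint distributions with the given marginal on each pair $(X,V)$. This is the union information of [15, 6]. By the chain rule,

$$\widetilde{UI}(X:V\setminus V')=I_\cup(X:\{V,V'\})-MI(X:V').$$

We call $V$ a *garbling* of $V'$ if the channel from $X$ to $V$ equals the channel from $X$ to $V'$ followed by a stochastic matrix.

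**Lemma 4.**

1. *If each member of $\mathcal V$ is a garbling of a member of $\mathcal V'$, then $I_\cup(X:\mathcal V)\le I_\cup(X:\mathcal V')$.*
2. *If $V$ is a garbling of a member of $\mathcal V$ and of a member of $\mathcal V'$, then*
$$I_\cup(X:\mathcal V\cup\mathcal V')+MI(X:V)\le I_\cup(X:\mathcal V)+I_\cup(X:\mathcal V').$$

*Proof.* For the first statement, apply the stochastic matrices to an optimal coupling of $\mathcal V'$ and use data processing.

For the second, we may add $V$ to both families without changing their union information. Optimal couplings of the two families then agree on $(X,V)$. Join them so that they are conditionally independent given $(X,V)$. For the resulting distribution,

$$MI(X:(\mathcal V,\mathcal V')|V)\le MI(X:\mathcal V|V)+MI(X:\mathcal V'|V).$$

Adding $2MI(X:V)$ to both sides gives the claim. ∎

The *union profile* of a system is the function $u_P(\alpha)=I_\cup(X:(Y_A)_{A\in\alpha})$ on non-empty families $\alpha$ of groups. Write $\alpha\preceq\beta$ if every member of $\alpha$ is contained in a member of $\beta$. Let $\mathcal U_n$ be the cone of functions $u$ with

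- **(U1)** $u(\{\emptyset\})=0$, and $u(\alpha)\le u(\beta)$ if $\alpha\preceq\beta$;
- **(U2)** $u(\alpha\cup\beta)+u(\{C\})\le u(\alpha)+u(\beta)$ if $\{C\}\preceq\alpha$ and $\{C\}\preceq\beta$.

Condition (U2) is a weighted form of the triangle inequality for the diversities of Bryant and Tupper [16].

**Theorem 5.** *Every union profile lies in $\mathcal U_n$, and every point in the relative interior of $\mathcal U_n$ is the union profile of a system.*

### 3.2 Characterization of the profiles

**Lemma 6 (Convexity).** *The set of union profiles is convex and contains $0$.*

*Proof.* A constant target gives $0$. Consider two systems $(X^1,Y^1)$ and $(X^2,Y^2)$ with union profiles $u^1,u^2$, and let $C$ take the values $1,2$ with probabilities $\lambda,1-\lambda$. If $C=1$, draw $(X^1,Y^1)$ from the first system, and draw $X^2$ and the vector $Y^2$ independently from their marginals. If $C=2$, exchange the roles of the systems. Take $X=(C,X^1,X^2)$ as the target and $Y_i=(Y_i^1,Y_i^2)$ as the sources.

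Any coupling $V=(V^1,V^2)$ of the groups in $\alpha$ satisfies

$$\begin{aligned}MI(X:V)&\ge\lambda\,MI(X^1:V^1|C=1)+(1-\lambda)\,MI(X^2:V^2|C=2)\\&\ge\lambda u^1(\alpha)+(1-\lambda)u^2(\alpha).\end{aligned}$$

Applying the same construction to optimal couplings of the two systems gives a coupling in which $V$ is independent of $C$ and both inequalities are tight. ∎

Let $\mathcal L$ be a finite lattice with least element $\bot$ and greatest element $\top$. Call a real function $v$ on the non-empty subsets of $\mathcal L$ *admissible* if

- **(L1)** $v(\{\bot\})=0$, and $v(\alpha)\le v(\beta)$ if each element of $\alpha$ is $\le$ some element of $\beta$;
- **(L2)** $v(\alpha\cup\beta)+v(\{B\})\le v(\alpha)+v(\beta)$ if both $\alpha$ and $\beta$ contain an element strictly above $B$.

**Proposition 7.** *Let $v$ be admissible and $\epsilon>0$. There are $K\ge1$ and finite random variables $X$, $(W_A)_{A\in\mathcal L}$ such that $W_\bot$ is constant, $W_A$ is a function of $W_{A'}$ whenever $A\le A'$, and for all $A$ and $\alpha$,*

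$$|MI(X:W_A)-Kv(\{A\})|\le K\epsilon,\qquad I_\cup(X:(W_A)_{A\in\alpha})\ge K(v(\alpha)-\epsilon).$$

The proof is given in the appendix. The proposition bounds the union information only from below. To bound it from above as well, we put the desired couplings into the lattice.

*Proof of Theorem 5.* The first statement follows from Lemma 4. For the second, fix $u\in\mathcal U_n$.

Start with the lattice of groups. For every family $\alpha$ add an element $\hat\alpha$, and for every $A\in\alpha$ add two elements $A_\alpha$ and $A_\alpha^+$. Impose the relations

$$\emptyset<A_\alpha<\hat\alpha,\qquad A_\alpha<A_\alpha^+,\qquad A<A_\alpha^+,$$

and add a greatest element $\top$. The intersection of two principal down-sets is again principal, so the result is a lattice $\mathcal L$.

Let $A$, $A_\alpha$ and $A_\alpha^+$ *represent* the family $\{A\}$, and let $\hat\alpha$ represent $\alpha$. For $\gamma\subseteq\mathcal L$ put $v(\gamma)=u(\{[n]\})$ if $\top\in\gamma$. Otherwise let $v(\gamma)$ be the value of $u$ on the union of the represented families.

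Condition (L1) follows from (U1). If one of the two sets in (L2) contains $\top$, then (L2) follows from (L1). If neither does, then $B$ is not of the form $\hat\alpha$, because only $\top$ lies strictly above $\hat\alpha$. So $B$ represents a single group, and (L2) follows from (U2).

Take the variables of Proposition 7 and fix a family $\alpha$. Starting from $\{W_{\hat\alpha}\}$, add the variables $W_{A_\alpha^+}$, $A\in\alpha$, one at a time. By Lemma 4, each raises the union information by at most

$$MI(X:W_{A_\alpha^+})-MI(X:W_{A_\alpha})\le2K\epsilon.$$

Since $W_A$ is a function of $W_{A_\alpha^+}$, we obtain

$$K(u(\alpha)-\epsilon)\le I_\cup(X:(W_A)_{A\in\alpha})\le K\big(u(\alpha)+(2|\alpha|+1)\epsilon\big). \tag{3}$$

We now pass to sources by additive secret sharing, as in [17]. For each non-empty group $D$, regard $W_D$ as an element of a finite cyclic group. Write it as a sum of shares $(W_{D,i})_{i\in D}$, uniformly distributed subject to this sum, using fresh randomness for each $D$. Put $Y_i=(W_{D,i})_{D\ni i}$.

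Then $Y_A$ determines $W_A$. Conversely, $Y_A$ consists of all shares of the $W_D$ with $D\subseteq A$, and of incomplete sets of shares of the other $W_D$. The former $W_D$ are functions of $W_A$, and the incomplete sets are independent uniform noise. So $Y_A$ and $W_A$ are garblings of each other, and by Lemma 4 the middle term of (3) is $u_P(\alpha)$.

By Lemma 6, $u_P/K$ is also a union profile. Letting $\epsilon\to0$ shows that the union profiles are dense in $\mathcal U_n$. A convex set contains the relative interior of its closure, which finishes the proof. ∎

**Lemma 8.** *The linear map $u\mapsto d$ given by $d(A,B)=u(\{A,B\})-u(\{B\})$ maps $\mathcal U_n$ onto $\mathcal C_n$.*

*Proof.* If $u\in\mathcal U_n$, then (C1) and (C3) follow from (U1). Condition (C2) follows from

$$u(\{A,C\})\le u(\{A,B,C\})\le u(\{A,B\})+u(\{B,C\})-u(\{B\}).$$

Conversely, let $d\in\mathcal C_n$. Put $f(A)=d(A,\emptyset)$ and $p(A,B)=d(A,B)+f(B)$. By (C3), $p$ is symmetric. To a finite tree whose vertices are labelled by groups assign the cost

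$$\sum_{\text{edges}}p-\sum_{\text{vertices}}(\deg-1)f.$$

A single vertex $A$ costs $f(A)$, and attaching a leaf $A$ to a vertex $B$ adds $d(A,B)\ge0$. Let $u(\alpha)$ be the infimum of the costs of the trees whose labels include all members of $\alpha$. Then $u(\{A\})=f(A)$.

Attaching a subset as a leaf costs nothing, which gives (U1). For (U2), attach a leaf $C$ to each of two trees and identify these leaves; the costs add, minus $f(C)$. Finally, a tree containing $A$ and $B$ costs at least as much as the path between them. By (C2), this path costs at least $p(A,B)$, the cost of a single edge. Hence $u(\{A,B\})=p(A,B)$. ∎

*Proof of Theorem 1.* The map of Lemma 8 sends $u_P$ to $d_P$, and it sends the relative interior of $\mathcal U_n$ onto that of $\mathcal C_n$. Apply Theorem 5. ∎

### 3.3 Existence and minimality

*Proof of Theorem 3.* For $d\in\mathcal C_n$, the non-negative solutions $\Pi$ of $d=\sum_{a\in\mathcal A_n}\Pi_a\,a$ form a non-empty polytope. Let $\Pi(d)$ be its point of least Euclidean norm, and put $\Pi(P)=\Pi(d_P)$. Then $(*)$ holds, and $(**)$ holds by Theorem 1.

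By Hoffman's bound for linear inequalities [18], the polytope depends continuously on $d$ in the Hausdorff metric. Therefore $\Pi(d)$ is continuous. It is also positively homogeneous and compatible with permutations of $[n]$. The profile is continuous in $P$ [19] and additive over independent systems [1]. This proves the first statement.

At an atom $a$, the only solution has $\Pi_a=1$ and all other entries zero. So the second statement follows from continuity and Theorem 1.

In any decomposition, the types lie in $\mathcal C_n$ by $(**)$. They generate a closed cone, which contains all profiles by $(*)$ and therefore equals $\mathcal C_n$. Every extreme ray of $\mathcal C_n$ must then contain a type. ∎

In the same way, the extreme rays of $\mathcal U_n$ give the smallest decomposition that reproduces all union informations.

### 3.4 The number of atoms

Let $n\ge2$. We call the $m=\binom n{\lfloor n/2\rfloor}$ groups of size $\lfloor n/2\rfloor$ the *middle groups*.

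**Lemma 9.** *The map $d\mapsto\rho$, where $\rho(A,B)=d(A,B)+d(B,A)$, maps $\mathcal C_n$ onto the cone of all semimetrics on the middle groups.*

*Proof.* By (C1) and (C2), $\rho$ is a semimetric. Given a semimetric $\rho$, choose $L\ge\max\rho$. Let $f(A)$ be $0$, $L$ or $2L$ according as $|A|$ is smaller than, equal to or larger than $\lfloor n/2\rfloor$. Put $d(A,B)=\rho(A,B)/2$ for two middle groups, and $d(A,B)=\max\{f(A)-f(B),0\}$ otherwise.

Conditions (C1) and (C3) are immediate. Since always $d(A,B)\ge\max\{f(A)-f(B),0\}$, condition (C2) needs checking only when $A$ and $C$ are middle groups. If $B$ is one too, it is the triangle inequality for $\rho$. Otherwise its right-hand side is $L$. ∎

**Corollary 10.** *The minimal number of terms satisfies*

$$(1-o(1))\frac{4^n}{\pi n}\le\log_2|\mathcal A_n|\le(3n+1)4^n.$$

*Proof.* An extreme ray is determined by at most $4^n$ of the $8^n$ inequalities (C2), which gives the upper bound.

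By Lemma 9, $\mathcal C_n$ has at least as many extreme rays as the cone of semimetrics on $m$ points. We recall an argument of Avis [20]. With probability tending to one, a uniformly random graph on $m$ vertices has diameter two, and for any two edges some edge is opposite to both of them in induced four-cycles. Any summand of the path metric of such a graph satisfies the same triangle equalities as the path metric. It therefore gives equal length to opposite edges of induced four-cycles, hence to all edges, and twice this length to non-edges. So the path metric is extreme. This yields $(1-o(1))2^{\binom m2}$ extreme rays, and $\binom m2\sim4^n/(\pi n)$. ∎

## 4 Comparison with the PI lattice

A node of the PI lattice corresponds to a non-empty, upward closed family $\mathcal F$ of non-empty groups, namely the groups that know the information in question. In the framework of [2], one unit of this information contributes the *cut*

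$$d_{\mathcal F}(A,B)=\begin{cases}1,&\text{if }A\in\mathcal F\text{ and }B\notin\mathcal F,\\0,&\text{else,}\end{cases}$$

to the unique informations.

Every cut is an atom. Indeed, a summand of $d_{\mathcal F}$ in $\mathcal C_n$ vanishes wherever $d_{\mathcal F}$ does, and then (C2) forces it to be constant on the remaining pairs. So all terms of Williams and Beer are necessary.

They are far from sufficient. The number of cuts is $2^{(1+o(1))m}$ [21], whereas there are at least $2^{(1/2-o(1))m^2}$ atoms. Moreover, the cuts cannot even approximate all profiles, which makes the obstruction of [3] quantitative.

**Corollary 11.** *There is $c>0$ such that for every $n\ge2$ some system $P$ has the following property. If a non-negative combination $d'$ of cuts satisfies $d_P\le d'\le Dd_P$ on all pairs of middle groups, then $D\ge cn$.*

*Proof.* The symmetrization of $d'$ embeds isometrically in $\ell_1$. There are metrics on $m$ points whose embeddings in $\ell_1$ all have distortion at least a constant times $\log m$ [22]. By Lemma 9 and Theorem 1, a symmetrized profile approximates such a metric within a factor of two. ∎

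## 5 Examples

In this section information is measured in bits, and we write $12$ for $\{1,2\}$. By (C1) and (C2), the expressions in (2) are non-negative on $\mathcal C_n$. If one of them vanishes at $d$, it therefore vanishes at every summand of $d$.

**Example 12 (Two sources).** The four terms of [1] are linear coordinates on $\mathcal C_2$, and they are the coefficients of the four cuts. Hence the cuts are the only atoms, and the decomposition is unique.

**Example 13 (Three pairwise independent bits).** Let $Y_1,Y_2$ be independent uniform bits, $Y_3=Y_1\oplus Y_2$ and $X=(Y_1,Y_2)$. This is the system that rules out the PI lattice in [3]. Its profile is $d(A,B)=H(Y_A|Y_B)$.

A summand has no synergy, so it is determined by its mutual informations $f(A)$. It also satisfies $f(i)+f(j)=f(ij)=f(123)$ for $i\ne j$, which forces $f(1)=f(2)=f(3)$. Thus $d/2$ is an atom. The counterexample to the PI lattice is one of the terms that the lattice lacks.

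**Example 14 (A noisy atom).** Let $X=(a_0,a_1,b_0,b_1)$ and $T$ consist of five independent uniform bits, and put

$$Y_1=(T,a_T),\qquad Y_2=(T,b_T),\qquad Y_3=(T,a_{1-T}\oplus b_{1-T}).$$

A group $A$ knows $|A|$ independent parities of $X$. Since $Y_3$ is a garbling of $Y_{12}$, we have $d(3,12)=0$ and $d(12,3)=1$. For every other pair of groups, their parities span a space of dimension at least $|A\cup B|$, even if the two groups see different values of $T$. Hence $d(A,B)=|A\setminus B|$ for these pairs.

Apart from the exceptional pair, a summand $d'$ has no synergy and no shared information between disjoint groups. It also has $d'(3,12)=0$. So it is determined by $f_i=d'(i,\emptyset)$, and $d'(12,3)=f_1+f_2-f_3$. The inequalities $d(1,23)\le d(12,3)$ and $d(2,13)\le d(12,3)$ hold on $\mathcal C_3$ and are tight here. This forces $f_1=f_2=f_3$, and so $d/3$ is an atom.

This atom violates the inequality $d(1,23)+d(2,13)\le d(12,3)$, which was posed as a problem at the end of [3].

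**Example 15 (Polymatroids).** If the sources are functions of the target, then $d_P(A,B)=H(Y_{A\cup B})-H(Y_B)$, and the non-Shannon inequalities of [10, 11] apply. On the other hand, $d(A,B)=r(A\cup B)-r(B)$ lies in $\mathcal C_n$ for every polymatroid rank function $r$. By Theorem 1, every polymatroid is a limit of functions $A\mapsto MI(X:Y_A)$ of systems in which all synergies $\widetilde{CI}(X:Y_A;Y_B)$ tend to zero. This includes the polymatroids that are not limits of entropy vectors.

## 6 Outlook

Theorem 3 determines the terms of a decomposition, but not their values. The cone $\mathcal C_3$ has dimension at most $16$, while the $18$ cuts and Examples 13 and 14 give at least $22$ atoms. So the bivariate quantities leave the coefficients $\Pi_a$ underdetermined, and the choice of least norm is only one possibility. We do not know whether some continuous choice is additive over arbitrary independent subsystems.

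Two further questions concern the realization. Theorem 1 does not say which boundary points of $\mathcal C_n$ are attained exactly. The systems that we construct are also extremely large, and it would be useful to know which atoms occur on small state spaces.

## Appendix: Constructing the random variables

We prove Proposition 7. Fix $\mathcal L$ and an admissible $v$, and write

$$k=|\mathcal L|,\qquad f(A)=v(\{A\}),\qquad M=f(\top).$$

Then $0\le v\le M$. In this appendix $A,B,D$ denote elements of $\mathcal L$, and logarithms are natural.

### A.1 Models

Given $W_A$, the target will be almost uniform on a set $R_A$, in the spirit of the quasi-uniform variables of [23]. Under the true distribution these sets must be nested. At the same time, they must have small intersections however they are matched, because this is what bounds the union information from below.

**Definition 16.** Let $\mathcal P\subseteq\mathcal L$ be non-empty and upward closed. A *$(K,\epsilon)$-model on $\mathcal P$* consists of finite non-empty sets $\Sigma$ of *states* and $\Omega$ of *points*, equivalence relations $\sim_A$ on $\Sigma$, and sets $R_A^t\subseteq\Omega$ for $A\in\mathcal P$, $t\in\Sigma$, with the following properties.

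- **(M1)** The relation $\sim_{A'}$ refines $\sim_A$ if $A\le A'$, and $R_A^t$ depends only on the $\sim_A$-class of $t$.
- **(M2)** $R_A^t\cap R_{A'}^t=R_{A\vee A'}^t$, and $R_\top^t$ consists of a single point $x(t)$.
- **(M3)** If $t$ is uniform on a $\sim_A$-class, then no value of $x(t)$ has probability above $\exp(-K(M-f(A)-\epsilon))$.
- **(M4)** For $1\le\ell\le k$, all $A_i\in\mathcal P$ and all $t_i\in\Sigma$,
$$\big|R_{A_1}^{t_1}\cap\dots\cap R_{A_\ell}^{t_\ell}\big|\le\exp\big(K(M-v(\{A_1,\dots,A_\ell\})+\epsilon)\big).$$

Models are built from the top of the lattice downwards.

**Lemma 17 (Extension).** *Suppose that there is a $(K,\epsilon)$-model on $\mathcal P$, with $K,\epsilon>0$ and $K\epsilon\ge\log(2k)$. Let $B$ be maximal in $\mathcal L\setminus\mathcal P$. Then there is a $(K',3k\epsilon)$-model on $\mathcal P\cup\{B\}$ with $K'\ge K$.*

*Proof of Proposition 7.* One state and one point form a $(K_0,\epsilon_0)$-model on $\{\top\}$, for any positive $K_0,\epsilon_0$. Choose $\epsilon_0=\epsilon/(2(3k)^k)$ and $K_0\ge1$ with $K_0\epsilon_0\ge\log(2k)$. Applying Lemma 17 repeatedly gives a $(K,\epsilon/2)$-model on $\mathcal L$.

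Let $t$ be uniform on one $\sim_\bot$-class. Put $X=x(t)$, and let $W_A$ be the $\sim_A$-class of $t$. By (M1) and (M2), $W_A$ determines a set $R_A^t$ that contains $X$. By (M3) and (M4),

$$|H(X|W_A)-K(M-f(A))|\le K\epsilon/2.$$

For $A=\bot$ this reads $|H(X)-KM|\le K\epsilon/2$, and the estimate for $MI(X:W_A)$ follows.

Under any coupling of $(W_A)_{A\in\alpha}$, the target lies almost surely in all the sets determined by these variables. By (M4), its conditional entropy is at most $K(M-v(\alpha)+\epsilon/2)$. This gives the estimate for the union information. ∎

### A.2 Gluing along partial bijections

An inverse monoid has a natural partial order and a least congruence whose quotient is a group. It is *$F$-inverse* if every class of this congruence has a greatest element. For monoids of partial bijections, the natural order is restriction. We use the following solution of a problem of Henckell and Rhodes.

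**Theorem 18 (Auinger, Bitterlich and Otto [12]).** *Every finite inverse monoid is the image of a finite $F$-inverse monoid under a surjective, idempotent-separating homomorphism.*

Consider a finite graph, with loops and multiple edges allowed. Suppose that each vertex $t$ carries a finite set $S^t$, and that each edge $e$ from $t$ to $t'$ carries a partial bijection $\varphi_e$ from $S^t$ to $S^{t'}$. A *walk* may traverse edges backwards, using $\varphi_e^{-1}$. Let $\varphi_w$ be the composite along the walk $w$; for an empty walk it is the identity.

**Lemma 19.** *There are a finite covering graph with vertex set $\Sigma'$ and projection $\pi$, a finite set $\Omega'$, and injections $\iota_s:S^{\pi(s)}\to\Omega'$, $s\in\Sigma'$, whose images cover $\Omega'$, such that:*

1. *If $e$ lifts to an edge from $s$ to $s'$, then $\iota_{s'}\circ\varphi_e=\iota_s$ on the domain of $\varphi_e$.*
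2. *If the images of $\iota_s$ and $\iota_{s'}$ meet, then $\iota_{s'}^{-1}\circ\iota_s=\varphi_w$ for some walk $w$ from $\pi(s)$ to $\pi(s')$.*

The point of the second statement is that a single walk accounts for the whole overlap.

*Proof.* Let $S$ be the disjoint union of the $S^t$. Apply Theorem 18 to the inverse monoid of partial bijections of $S$ generated by the $\varphi_e$. Let $G$ be the maximal group quotient of the covering monoid. For $g\in G$, let $\psi_g$ be the image of the greatest element of the class $g$. Homomorphisms preserve inverses and the natural order, so

$$\psi_1=\mathrm{id},\qquad\psi_{g^{-1}}=\psi_g^{-1},\qquad\psi_g\circ\psi_{g'}\subseteq\psi_{gg'}.$$

Moreover, each edge $e$ has an element $g_e\in G$ with $\varphi_e\subseteq\psi_{g_e}$.

We use the standard globalization of a partial action [24]. Declare $(g,y)$ and $(g',y')$ in $G\times S$ equivalent if $y'=\psi_{g'g^{-1}}(y)$. By the three properties above, this is an equivalence relation; let $\Omega'$ be the quotient.

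The covering graph has vertices $(g,t)$, and an edge $e$ from $t$ to $t'$ lifts to edges from $(g,t)$ to $(g_eg,t')$. Let $\iota_{(g,t)}(y)$ be the class of $(g,y)$. This map is injective because $\psi_1=\mathrm{id}$, and the first statement follows from $\varphi_e\subseteq\psi_{g_e}$.

Finally, $\iota_{(g',t')}^{-1}\circ\iota_{(g,t)}$ is the part of $\psi_{g'g^{-1}}$ that maps $S^t$ into $S^{t'}$. Each $\psi_g$ is the identity or a product of maps $\varphi_e^{\pm1}$, and a non-empty such product is the composite along a walk. ∎

### A.3 Proof of Lemma 17

We colour the points at random, and the new sets $R_B$ are essentially copies of the set of colours. Lemma 19 glues them to the old sets.

Note that every $A>B$ belongs to $\mathcal P$. Also, $D\vee B>B$ for $D\in\mathcal P$, since $D\le B$ would imply $B\in\mathcal P$.

**Step 1: Copies and powers.** Let $q=\lceil k\exp(K(M-f(B)+\epsilon))\rceil$. Since $K\epsilon\ge\log(2k)$,

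$$K(M-f(B))\le\log q\le K(M-f(B)+2\epsilon). \tag{4}$$

Replace the model by a disjoint union of $q$ copies of itself. This preserves (M1)–(M4). In addition, for $t$ uniform on all of $\Sigma$, no value of $x(t)$ now has probability above $1/q$.

For $A\in\mathcal P$ put

$$F_A^t=\bigcup_{D\in\mathcal P,\,D\le A}R_D^t,\qquad J^t=\bigcup_{A'>B}R_{A'}^t.$$

By (M4), $|J^t|\le q$. By (M2),

$$R_D^t\cap J^t=R_{D\vee B}^t\qquad(D\in\mathcal P). \tag{5}$$

The set $F_A^t$ depends only on the $\sim_A$-class of $t$. By (5), so does $F_A^t\cap J^t$ if $A>B$.

Let $N$ be large. From now on $t$ denotes an element of $\Sigma^N$. The relations $\sim_A$ and the point $x(t)$ are defined coordinatewise, and $R_A^t$, $F_A^t$, $J^t\subseteq\Omega^N$ are the Cartesian products of the corresponding sets of the coordinates. Properties (M1)–(M4) hold with $NK$ in place of $K$. Equation (5) and the two statements following it remain true. Below, constants may depend on everything except $N$.

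Call a set *special* if it has the form

$$E=R_{A_1}^{t_1}\cap\dots\cap R_{A_\ell}^{t_\ell}\cap J^t,\qquad1\le\ell<k,\quad A_i\in\mathcal P.$$

Let $\alpha=\{A_1,\dots,A_\ell\}$, and let $A'>B$ minimize $v(\alpha\cup\{A'\})$. In each coordinate, $J^t$ is a union of at most $k$ sets of the model. So (M4), applied in each coordinate, gives

$$|E|\le\exp\big(NK(M-v(\alpha\cup\{A'\})+2\epsilon)\big). \tag{6}$$

There are only $\exp(O(N))$ special sets.

**Step 2: Colouring.** For large $N$ there is a colouring $h$ of $\Omega^N$ with $q^N$ colours such that:

- **(H1)** Each $J^t$ contains at most $N^2$ points of each colour.
- **(H2)** For $t$ uniform on $\Sigma^N$, no value of $h(x(t))$ has probability above $N^2q^{-N}$.
- **(H3)** Let $E_1,\dots,E_j$ be special sets, $1\le j\le k$, and put $\mu=q^{-N(j-1)}\prod_b|E_b|$. At most $8\mu+N^2$ colours occur as the common colour of pairwise distinct points $y_b\in E_b$.

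To see this, choose the colours independently and uniformly. For a fixed colour, the count in (H1) and $q^N$ times the probability in (H2) are sums $Z$ of independent $[0,1]$-valued variables with $\mathbb EZ\le1$. Hence $\mathbb E\exp Z\le\exp2$, and $Z>N^2$ has probability at most $\exp(2-N^2)$.

For (H3) we use the disjointness argument of Erdős and Tetali [25]. Let $r$ be the least integer above $8\mu+N^2$. If (H3) fails, there are $r$ pairwise disjoint monochromatic tuples in $E_1\times\dots\times E_j$, each with distinct entries. Disjoint tuples are monochromatic independently. So the probability of failure is at most $\mu^r/r!\le\exp(-r)\le\exp(-N^2)$.

There are $\exp(O(N))$ conditions in total, so a union bound gives $h$.

**Step 3: The graph.** Call the elements of $\Omega^N$ *old*. By (H1), we can add new coloured elements to $J^t$ to obtain a set $R_B^t$ with exactly $N^2$ elements of each colour. Put $S^t=F_\top^t\cup R_B^t$. The old elements of $R_B^t$ are those of $J^t$. By (5), the subsets $R_A^t\subseteq S^t$ therefore satisfy (M2) on $\mathcal P\cup\{B\}$.

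Put $F_B^t=\emptyset$, and let $t\sim_Bt'$ for all $t,t'$. Form a graph on $\Sigma^N$ with one edge $e$ of *type* $A$ from $t$ to $t'$ for each $A\in\mathcal P\cup\{B\}$ and each pair $t\sim_At'$. Define $\varphi_e$ as follows.

- If $A\not\ge B$, then $\varphi_e$ is the identity of $F_A^t=F_A^{t'}$.
- If $A\ge B$, then $\varphi_e$ has domain $F_A^t\cup R_B^t$. It is the identity on $F_A^t$, and it maps $R_B^t$ bijectively onto $R_B^{t'}$, preserving colours.

The second map exists because $F_A^t\cap R_B^t=F_A^{t'}\cap R_B^{t'}$, and because both sets $R_B$ have $N^2$ elements of each colour. All $\varphi_e$ preserve colours, and their inverses have the same form.

*Claim.* For each walk $w$ there is a set $T(w)$ of at most $N|\Omega|$ vertices with the following property. If $y$ is an old point in the domain of $\varphi_w$ and $\varphi_w(y)\ne y$, then $y\in J^t$ for some $t\in T(w)$.

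Let $w$ have vertices $t_0,t_1,\dots$ and edge types $A_1,A_2,\dots$. Define

$$O_0=F_\top^{t_0},\qquad O_r=O_{r-1}\cap F_{A_r}^{t_{r-1}}.$$

This is a decreasing sequence of Cartesian products in $\Omega^N$. It therefore decreases strictly at most $N|\Omega|$ times, however long $w$ is. Let $T(w)$ consist of the $t_{r-1}$ with $O_r\ne O_{r-1}$.

A point that belongs to every $O_r$ is fixed by every step of $w$. So for $y$ as in the claim there is a first $r$ with $y\notin O_r$. The first $r-1$ steps fix $y$. Thus $y$ lies in the domain of step $r$, but not in $F_{A_r}^{t_{r-1}}$. It must lie in $R_B^{t_{r-1}}$, and since it is old, it lies in $J^{t_{r-1}}$. This proves the claim.

**Step 4: The new model.** Apply Lemma 19 to this graph. The new states are $\Sigma'$ and the new points are $\Omega'$. Put $R_A^s=\iota_s(R_A^{\pi(s)})$. Let $s\sim_As'$ if $s$ and $s'$ are joined by a path of edges of types $\ge A$. Let $K'=NK$. By the second statement of Lemma 19, each point of $\Omega'$ has a well-defined colour.

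An edge of type $\ge A$ from $t$ to $t'$ maps $R_A^t$ onto $R_A^{t'}$, and it does so by the identity if $A\in\mathcal P$. With the first statement of Lemma 19, this gives (M1). Property (M2) holds because $\iota_s$ is injective.

In the graph on $\Sigma^N$, the connected components of the edges of types $\ge A$ are the $\sim_A$-classes. Hence each $\sim_A$-class of $\Sigma'$ is a covering of a $\sim_A$-class of $\Sigma^N$. All fibres of this covering have the same size, so $\pi$ maps the uniform distribution to the uniform distribution.

If $A\in\mathcal P$, the maps $\iota_s$ of one class agree on $R_A^{\pi(s)}$, and (M3) is inherited. If $A=B$, then the colour of $x(s)$ is distributed as in (H2). Together with (4), this gives (M3) for large $N$.

**Step 5: The intersections.** It remains to prove (M4). Fix $\ell\le k$, states $s_1,\dots,s_\ell\in\Sigma'$ and elements $A_1,\dots,A_\ell\in\mathcal P\cup\{B\}$. Put

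$$t_i=\pi(s_i),\qquad\alpha=\{A_1,\dots,A_\ell\},\qquad I=\{i:A_i\in\mathcal P\}.$$

We count the points $z\in\bigcap_iR_{A_i}^{s_i}$. If $I$ is empty, there are at most $N^2q^N$ of them, and (4) gives the required bound for large $N$.

Suppose that $I$ is not empty. The preimages $y_i=\iota_{s_i}^{-1}(z)$ all have the same colour. Each of them determines $z$, and $y_i$ is old for $i\in I$. Partition $I$ into blocks $I_1,\dots,I_j$ according to the value of $y_i$. The number of possible partitions is bounded, so we fix one and count the points $z$ that produce it.

If there is one block and it equals $\{1,\dots,\ell\}$, then the common value lies in $\bigcap_iR_{A_i}^{t_i}$. In this case the old bound (M4) applies.

Otherwise, for each block $I_b$ choose $i\in I_b$ and $i'\in\{1,\dots,\ell\}\setminus I_b$. Lemma 19 provides a walk $w$, independent of $z$, with $\varphi_w(y_i)=y_{i'}$. There are two cases.

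- If $y_{i'}\ne y_i$, the claim gives $y_i\in J^t$ for some $t\in T(w)$.
- If $y_{i'}=y_i$, then $i'\notin I$. So $y_i$ is an old point of $R_B^{t_{i'}}$, that is, $y_i\in J^{t_{i'}}$.

Thus the common value of the block lies in one of at most $N|\Omega|+1$ special sets

$$E_b=\bigcap_{i\in I_b}R_{A_i}^{t_i}\cap J^t,$$

and this list of sets does not depend on $z$. Fix one such set for each block; there are polynomially many choices in $N$.

The values of the $j$ blocks are distinct and have the same colour. By (H3), at most $8\mu+N^2$ colours are possible. By (H1), each colour allows at most $N^2$ values in $E_1$, and hence at most $N^2$ points $z$.

Let $\alpha_b=\{A_i:i\in I_b\}$. By (4) and (6), there are elements $A_b'>B$ with

$$\begin{aligned}\frac{\log\mu}{NK}&\le\sum_{b=1}^j\big(M-v(\alpha_b\cup\{A_b'\})+2\epsilon\big)-(j-1)(M-f(B))\\&=M-\Big(\sum_{b=1}^jv(\alpha_b\cup\{A_b'\})-(j-1)f(B)\Big)+2j\epsilon\\&\le M-v(\alpha)+2k\epsilon.\end{aligned}$$

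The last step uses (L2) $j-1$ times, followed by (L1). If $B\in\alpha$, then (L1) applies because $B<A_1'$.

Since $v(\alpha)\le M$, the total number of points $z$ is at most a fixed polynomial in $N$ times $\exp(NK(M-v(\alpha)+2k\epsilon))$. For large $N$ this is at most $\exp(K'(M-v(\alpha)+3k\epsilon))$, which is (M4). ∎

## References

[1] N. Bertschinger, J. Rauh, E. Olbrich, J. Jost, N. Ay. Quantifying unique information. *Entropy* 16 (2014); arXiv:1311.2852.

[2] P. L. Williams, R. D. Beer. Nonnegative decomposition of multivariate information. arXiv:1004.2515.

[3] J. Rauh, N. Bertschinger, E. Olbrich, J. Jost. Reconsidering unique information: Towards a multivariate information decomposition. *Proc. IEEE ISIT* (2014); arXiv:1404.3146.

[4] A. Lyu, A. Clark, N. Raviv. Structural impossibility of antichain-lattice partial information decomposition. arXiv:2604.03869.

[5] A. J. Gutknecht. Partial information decomposition when some sources are known: A source chain rule and a no-go theorem. arXiv:2610.33743.

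[6] A. Kolchinsky. A novel approach to the partial information decomposition. *Entropy* 24 (2022).

[7] N. Ay, D. Polani, N. Virgo. Information decomposition based on cooperative game theory. *Kybernetika* 56 (2020).

[8] A. Liardi, K. J. A. Down, G. Blackburne, M. Neri, P. A. M. Mediano. The mathematical landscape of partial information decomposition. arXiv:2603.06678.

[9] J. Rauh, P. K. Banerjee, E. Olbrich, J. Jost. Unique information and secret key decompositions. *Proc. IEEE ISIT* (2019); arXiv:1901.08007.

[10] Z. Zhang, R. W. Yeung. On characterization of entropy function via information inequalities. *IEEE Trans. Inf. Theory* 44 (1998).

[11] F. Matúš. Infinitely many information inequalities. *Proc. IEEE ISIT* (2007).

[12] K. Auinger, J. Bitterlich, M. Otto. Finite approximation of free groups I: the $F$-inverse cover problem. *Adv. Math.* (2025); arXiv:2208.03273.

[13] S. G. Matthews. Partial metric topology. *Ann. New York Acad. Sci.* 728 (1994).

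[14] M. Deza, E. Deza, J. Vidali. Cones of weighted and partial metrics. arXiv:1101.0517.

[15] V. Griffith, C. Koch. Quantifying synergistic mutual information. In *Guided Self-Organization: Inception*, Springer (2014).

[16] D. Bryant, P. F. Tupper. Hyperconvexity and tight-span theory for diversities. *Adv. Math.* 231 (2012).

[17] M. Ito, A. Saito, T. Nishizeki. Secret sharing scheme realizing general access structure. *Proc. IEEE Globecom* (1987).

[18] A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49 (1952).

[19] J. Rauh, P. K. Banerjee, E. Olbrich, G. Montúfar, J. Jost. Continuity and additivity properties of information decompositions. arXiv:2204.10982.

[20] D. Avis. On the extreme rays of the metric cone. *Canad. J. Math.* 32 (1980).

[21] D. Kleitman. On Dedekind's problem: The number of monotone Boolean functions. *Proc. Amer. Math. Soc.* 21 (1969).

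[22] N. Linial, E. London, Y. Rabinovich. The geometry of graphs and some of its algorithmic applications. *Combinatorica* 15 (1995).

[23] T. H. Chan, R. W. Yeung. On a relation between information inequalities and group theory. *IEEE Trans. Inf. Theory* 48 (2002).

[24] J. Kellendonk, M. V. Lawson. Partial actions of groups. *Internat. J. Algebra Comput.* 14 (2004).

[25] P. Erdős, P. Tetali. Representations of integers as the sum of $k$ terms. *Random Structures Algorithms* 1 (1990).
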